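\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\AC}{\mathcal{A}^{\mathcal{C}}}
\newcommand{\tu}{\tilde u}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Envy as a welfare weight]{Envy as a welfare weight: a short proof of fairness and efficiency under participation constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Echenique, Miralles and Zhang showed that efficiency and individual rationality are compatible with fairness, understood through justified envy, when agents have different reservation utilities. We give a short proof of their existence theorem from Kakutani's theorem alone. An agent's welfare weight is a small constant plus her envy of those who receive more than their reservation utility. One fixed-point argument and one limit then yield all three parts of the theorem, and a stronger conclusion for linear utilities. A separate short argument gives their result on market equilibrium.
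\end{abstract}

\maketitle

\section{Introduction}

We revisit the existence of fair and efficient allocations among agents who are entitled to different levels of utility. Some envy is then unavoidable. Bob's entitlement may call for a very good bundle, and Alice may prefer that bundle to her own. \citet{EMZ}, henceforth EMZ, object to her envy only if Bob would find her bundle acceptable, and they call such envy \emph{justified}. Their main theorem (Theorem~\ref{thm:main} below) reconciles this notion of fairness with efficiency and individual rationality.

The original proof has two parts. For concave utilities, it perturbs a weighted welfare function to make its maximizer unique, builds a Knaster--Kuratowski--Mazurkiewicz (KKM) covering of the simplex of weights, and takes a limit. To reach full Pareto optimality for linear utilities, it starts again. It constructs price-dependent incomes, finds a quasi-equilibrium, shows that this is an equilibrium when all agents share a favorite good, adds an artificial good of that kind, and lets its supply vanish.

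Our contribution is to replace both parts by one argument, in which the allocation determines the welfare weights through a formula. We multiply Alice's envy of each agent by that agent's surplus over his reservation utility, and we add up. Her weight is this sum plus a small constant. Some individually rational allocation maximizes welfare under its own weights, and we let the constant go to zero. The limit has no envy cycles. So if any weight is positive, some agent of positive weight envies an agent who has zero weight and utility to spare. A partial swap between the two raises welfare, which is impossible. Hence all weights vanish: \emph{whoever is envied receives exactly his reservation utility}. Each part of the theorem follows in a few lines.

The same proof covers remedies that involve chains of agents, and constrained allocations (Theorem~\ref{thm:constraints}). It does not use markets. Since EMZ also support their solution as a market outcome, we include an independent short proof of that result (Theorem~\ref{thm:market}).

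Section~\ref{sec:lit} reviews earlier work and Section~\ref{sec:model} recalls the model. Sections~\ref{sec:results} and~\ref{sec:constraints} state the results. Theorem~\ref{thm:main} is proved in Sections~\ref{sec:exchange}--\ref{sec:conclusion}, and Theorem~\ref{thm:market} in Section~\ref{sec:proofmarket}.

\section{Related literature}\label{sec:lit}

The model and the fairness notions are those of EMZ. We follow the numbering of their May 2020 version, and we know of no later proof of their main theorem. The observation that an efficient allocation has no envy cycles goes back to \citet{Varian}. EMZ combine it with a swap against an agent of zero weight, as we do. The property that envied agents are held to their reservation utilities is also theirs: it appears as a feature of their market equilibria. We obtain it directly from welfare maximization.

The closest proofs concern envy-freeness without participation constraints. \citet{CT} apply Kakutani's theorem to pairs consisting of a lottery and a weight vector. They adjust the weights according to envy and project them back onto a truncated simplex. \citet{CHR} simplify this by choosing the weights from a system of conditional inequalities, and \citet{BCS} extend that method to agents with different capacities. These proofs need a quantitative lemma, saying that an agent does not envy anyone whose weight is sufficiently small relative to hers. \citet{BBR} add each agent's envy above a threshold to her current weight and then project, obtaining approximate envy-freeness beyond expected utility. \citet{Vakarova} searches the simplex of weights with a version of Varian's lemma. \citet{EEV} use weights bounded away from zero, and then pass to a limit using closedness of the Pareto set in a linear model.

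We share with these papers the idea of favoring the envious. The difference is that our weights are not unknowns: they are an explicit function of the allocation. We therefore need no normalization, projection or covering, and no estimate on ratios of weights. The formula resembles the use of positive parts of gains by \citet{Nash}. Two auxiliary steps are borrowed. Comparing one's bundle with a feasible part of another agent's is the idea behind feasible envy-freeness; see \citet{BCS}. The closedness of the Pareto set for linear utilities is well known, and our proof of it condenses an argument of EMZ.

The proof of Theorem~\ref{thm:market} keeps EMZ's principle that an income may exceed the common level only to secure a reservation utility. It also keeps their use of quasi-demand, which follows \citet{GM}, and the cheapest-bundle requirement of \citet{HZ}. Letting a common income make up the gap between the norm of the price vector and one is a device from \citet{Bergstrom}; see \citet{MasColell} on slack in economies with satiation.

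\section{The model}\label{sec:model}

\subsection{Allocations}
For $z\in\R^L_+$, write $|z|=\sum_l z_l$. For $a\in\R$, write $a^+=\max\{a,0\}$. There are $L$ divisible goods, with supply $Q\in\R^L_{++}$, and a finite set $I$ of agents. Agent $i$ has a capacity $c^i>0$ and consumes in $C^i=\{z\in\R^L_+:|z|\le c^i\}$. Total capacity suffices: $|Q|\le\sum_i c^i$. Her utility $u^i$ is continuous and nondecreasing on $C^i$, and equals $-\infty$ elsewhere. It is \emph{linear} if it agrees on $C^i$ with a linear function. Her reservation utility is $\tu^i\in\R$.

The set of \emph{allocations} is the polytope $\A=\{x\in\prod_i C^i:\sum_i x^i=Q\}$.

\subsection{Individual rationality and Pareto optimality}
We call $x\in\A$ \emph{individually rational} (IR) if $u^i(x^i)\ge\tu^i$ for all $i$, and \emph{$\ep$-IR} if $u^i(x^i)\ge\tu^i-\ep$ for all $i$. As in EMZ, some allocation is assumed to be IR.

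An allocation $y$ \emph{dominates} $x$ if it gives every agent at least as much utility and some agent more. We call $x$ \emph{Pareto optimal} if no allocation dominates it, \emph{weakly Pareto optimal} if none gives every agent more, and \emph{$\ep$-Pareto optimal} if none raises every agent's utility by more than $\ep$.

\subsection{Fairness}
Agent $i$ \emph{envies} $j$ at $x$ if $u^i(x^j)>u^i(x^i)$. The envy is \emph{justified} if $u^j(x^i)\ge\tu^j$. It is \emph{strong justified envy} if $u^j(x^i)>\tu^j$, and \emph{$\ep$-justified envy} if $u^j(x^i)>\tu^j-\ep$.

More generally, an \emph{envy chain} from $i$ to $j$ is a list of two or more distinct agents, starting with $i$ and ending with $j$, each of whom except the last envies the next. Requiring only an envy chain from $i$ to $j$ in the three definitions gives the corresponding notions of justified envy \emph{by exchange}. Ruling these out is more demanding.

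\section{Main results}\label{sec:results}

\begin{theorem}\label{thm:main}
Let every $u^i$ be concave.
\begin{enumerate}
\item For each $\ep>0$, some $\ep$-IR and $\ep$-Pareto optimal allocation is free of $\ep$-justified envy.
\item Some IR and weakly Pareto optimal allocation is free of strong justified envy.
\item If every $u^i$ is linear, some IR and Pareto optimal allocation is free of justified envy.
\end{enumerate}
All three statements also hold for envy by exchange.
\end{theorem}

Let $\Delta=\{p\in\R^L_+:|p|=1\}$.

\begin{theorem}\label{thm:market}
Let every $u^i$ be quasi-concave, with $u^i(z)<u^i(z')$ whenever $z\ll z'$ in $C^i$. Assume that either
\begin{enumerate}
\item[(a)] some IR allocation is strictly positive, or
\item[(b)] $|Q|<\min_i c^i$ and every $u^i$ is strictly increasing in each good.
\end{enumerate}
Then there are continuous functions $m^i:\Delta\to\R_+$, a price vector $p^*\in\Delta$ and an allocation $x$ such that each $x^i$ maximizes $u^i$ over $\{z\in C^i:p^*\cdot z\le m^i(p^*)\}$. Moreover, $x$ is IR, Pareto optimal and free of justified envy, even by exchange.
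\end{theorem}

\subsection{Remarks on Theorem~\ref{thm:main}}
The statement contains Theorem~1 of EMZ and its extension in their Theorem~4. Part (3) is stronger than theirs, which excludes only strong justified envy.

Capacities may differ across agents. This calls for some care, because $u^i(x^j)$ drops to $-\infty$ when $x^j$ leaves $C^i$. EMZ deduce parts (1) and (2) from their theorem on constrained allocations by regarding every swap as feasible, which is automatic when capacities are equal. Section~\ref{sec:exchange} takes care of unequal capacities.

The only result that we use without proof is the theorem of \citet{Kakutani}: a correspondence from a nonempty compact convex subset of Euclidean space to itself has a fixed point if its graph is closed and its values are nonempty and convex.

\subsection{Remarks on Theorem~\ref{thm:market}}
EMZ assume monotone utilities and one of three conditions. Their first is (b). Their second requires $\tu^i>u^i(0)$, and $u^i(z)=u^i(0)$ unless $z\gg0$. It makes every IR allocation strictly positive, so it implies (a). Their third is (a) together with a common favorite good. Thus Theorem~\ref{thm:market} contains their Theorem~2, and the favorite good is unnecessary.

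\section{Fairness and efficiency under constraints}\label{sec:constraints}

Suppose that only the allocations in a closed convex set $\AC\subseteq\A$ are permitted, and that one of them is IR. Efficiency now refers to comparisons within $\AC$. Two agents are of \emph{equal type} if swapping their bundles maps $\AC$ into itself.

\begin{theorem}\label{thm:constraints}
Let every $u^i$ be concave, and count envy only between agents of equal type. Then parts (1) and (2) of Theorem~\ref{thm:main} hold within $\AC$. So does part (3) if $\AC$ is a polytope.
\end{theorem}

The claim about parts (1) and (2) is Theorem~3 of EMZ.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:constraints}}

\subsection{Exchanging bundles}\label{sec:exchange}
If a bundle is too large for agent $i$, let her scale it down. That is, for $z\in\R^L_+$, put
\[
\rho^i(z)=\frac{c^i}{\max\{c^i,|z|\}}\,z
\qquad\text{and}\qquad
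v^i(z)=u^i(\rho^i(z)).
\]
Then $v^i$ is finite and continuous on $\R^L_+$, and equals $u^i$ on $C^i$. At an allocation $x$, draw an \emph{arrow} $i\to j$ if $v^i(x^j)>u^i(x^i)$. Whenever $i$ envies $j$, there is an arrow $i\to j$.

\begin{lemma}\label{lem:exchange}
For every allocation $x$ and permutation $\pi$ of $I$, there is an allocation $y$ with $u^i(y^i)\ge v^i(x^{\pi(i)})$ for all $i$.
\end{lemma}

\begin{proof}
Give each $i$ the bundle $\rho^i(x^{\pi(i)})\le x^{\pi(i)}$. Since $|Q|\le\sum_i c^i$, the total quantity left over is at most the total unused capacity. Share out the leftover goods in proportion to unused capacities. This lowers nobody's utility.
\end{proof}

When capacities are equal, arrows are just envy, and one simply permutes the bundles.

\subsection{The fixed point}\label{sec:fixed}
Let $F$ be the set of IR allocations. It is nonempty, compact and convex. For $x\in F$, define
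\begin{equation}\label{eq:g}
g^i(x)=\sum_{j\in I}\bigl(v^i(x^j)-u^i(x^i)\bigr)^+\,\bigl(u^j(x^j)-\tu^j\bigr).
\end{equation}
The function $g^i$ is continuous and nonnegative. It is positive exactly when there is an arrow $i\to j$ with $u^j(x^j)>\tu^j$.

\begin{lemma}\label{lem:key}
There is $x\in F$, a limit of Pareto optimal allocations $x_n$, at which the arrows form no cycle and every arrow $i\to j$ satisfies $u^j(x^j)=\tu^j$.
\end{lemma}

\begin{proof}
For each integer $n\ge1$, consider the correspondence from $F$ to itself given by
\[
x\ \longmapsto\ \argmax_{y\in F}\ \sum_{i\in I}\Bigl(\frac1n+g^i(x)\Bigr)u^i(y^i).
\]
The objective is continuous in $(x,y)$ and concave in $y$. So the graph is closed, the values are nonempty and convex, and there is a fixed point $x_n$. It is Pareto optimal, because the weights are positive and any allocation dominating it would lie in $F$. Pass to a subsequence with $x_n\to x\in F$. In the limit,
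\begin{equation}\label{eq:max}
\sum_{i\in I} g^i(x)\,u^i(y^i)\ \le\ \sum_{i\in I} g^i(x)\,u^i(x^i)\qquad\text{for all }y\in F.
\end{equation}

Arrows are strict inequalities between continuous functions, so a cycle at $x$ would be a cycle at $x_n$ for large $n$. Lemma~\ref{lem:exchange}, applied to that cycle, would give an allocation dominating $x_n$. Hence there is no cycle at $x$.

It remains to show that every $g^i(x)$ is zero. Suppose not. As there is no cycle, some $i$ with $g^i(x)>0$ has no arrow to any agent $k$ with $g^k(x)>0$. By \eqref{eq:g}, she has an arrow to some $j$ with $u^j(x^j)>\tu^j$, and so $g^j(x)=0$. Apply Lemma~\ref{lem:exchange} to the transposition of $i$ and $j$. This gives an allocation $y$ at which $i$ is better off than at $x$, and nobody other than $j$ is worse off. By concavity the same is true of $(1-t)x+ty$ for $0<t\le1$. For small $t$, agent $j$ stays above $\tu^j$. This allocation then lies in $F$ and violates \eqref{eq:max}.
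\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:conclusion}
Take $x$ and $x_n$ from Lemma~\ref{lem:key}. If an envy chain at $x$ runs from $i$ to $j$, then $j$ is envied, so $u^j(x^j)=\tu^j$.

\emph{Part (2).} An allocation that every agent strictly prefers to $x$ would dominate $x_n$ for large $n$. So $x$ is weakly Pareto optimal. If an envy chain from $i$ to $j$ had $u^j(x^i)>\tu^j=u^j(x^j)$, then $j$ would envy $i$, closing a cycle. So there is no strong justified envy, even by exchange.

\emph{Part (1).} Apply part (2) with reservation utilities $\tu^i-\ep$. Individual rationality becomes $\ep$-IR, strong justified envy becomes $\ep$-justified envy, and weak Pareto optimality implies $\ep$-Pareto optimality.

\emph{Part (3).} Suppose that $y\in\A$ dominates $x$. By linearity, $y_n=x_n+\frac12(y-x)$ dominates $x_n$, provided that it is an allocation. Describe $\A$ by finitely many affine inequalities $h\ge0$. For large $n$, each of them satisfies $h(x_n)\ge\frac12h(x)$: this is immediate if $h(x)=0$, and follows from convergence if $h(x)>0$. Therefore
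\[
h(y_n)=h(x_n)-\tfrac12h(x)+\tfrac12h(y)\ge0,
\]
and $y_n\in\A$, a contradiction. So $x$ is Pareto optimal. Finally, suppose that an envy chain from $i$ to $j$ has $u^j(x^i)\ge\tu^j=u^j(x^j)$. Giving $x^i$ to $j$, and giving each other member of the chain the next member's bundle, produces an allocation that dominates $x$. So there is no justified envy, even by exchange. \qed

\subsection{Proof of Theorem~\ref{thm:constraints}}
Repeat Sections~\ref{sec:fixed} and~\ref{sec:conclusion} with $\AC$ in place of $\A$. Keep only the arrows, and the terms of \eqref{eq:g}, for which $i$ and $j$ are of equal type. For such pairs $x^j\in C^i$, so arrows are just envy. In place of Lemma~\ref{lem:exchange}, permute the bundles. A swap along an arrow stays in $\AC$ by definition. So does a rotation along a chain or cycle, since it is a product of swaps between consecutive members. The same product argument shows that equality of type is transitive, so the two ends of a chain are of equal type. Part (3) used only that the feasible set is a polytope. \qed

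\section{Proof of Theorem~\ref{thm:market}}\label{sec:proofmarket}

\subsection{Incomes and demand}
Let prices range over $P=\{p\in\R^L_+:|p|\le1\}$. Define
\begin{align*}
e^i(p)&=\min\{p\cdot z:z\in C^i,\ u^i(z)\ge\tu^i\},\\
s^i(p)&=\min\{p\cdot z:z\text{ maximizes }u^i\text{ on }C^i\},\\
M^i(p)&=\max\{1-|p|,\ e^i(p)\}.
\end{align*}
The minima are over fixed nonempty compact sets, so all three functions are continuous. Let $D^i(p)$ consist of the $z\in C^i$ such that
\[
p\cdot z\le\min\{M^i(p),s^i(p)\}
\]
and $u^i(z)\ge u^i(z')$ for every $z'\in C^i$ with $p\cdot z'<M^i(p)$. If $s^i(p)\le M^i(p)$, this set contains a cheapest maximizer of $u^i$. Otherwise it contains a best bundle among those costing at most $M^i(p)$. It is convex by quasi-concavity, and its graph is closed by continuity.

\subsection{Existence of equilibrium}
Kakutani's theorem on $\prod_i C^i\times P$ gives $(x,p)$ such that $x^i\in D^i(p)$ for all $i$, and $p$ maximizes $p'\cdot Z$ over $p'\in P$, where $Z=\sum_i x^i-Q$. Write $M^i=M^i(p)$. Fix an IR allocation $\tilde x$, strictly positive in case (a). If $|p|=1$, then
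\begin{equation}\label{eq:budget}
p\cdot x^i\le M^i=e^i(p)\le p\cdot\tilde x^i\qquad\text{for all }i.
\end{equation}

If $Z$ had a positive coordinate, we would have $|p|=1$ and $p\cdot Z>0$, contrary to the sum of \eqref{eq:budget} over $i$. So $Z\le0$, and $p\cdot Z=0$ because $0\in P$. Unsold goods are therefore free. Sharing them out as in Lemma~\ref{lem:exchange} keeps each $x^i$ in $D^i(p)$, so we may assume that $x$ is an allocation. When $|p|=1$, summing \eqref{eq:budget} now shows that all its inequalities are equalities.

We claim that
\begin{equation}\label{eq:opt}
u^i(z)>u^i(x^i)\quad\Longrightarrow\quad p\cdot z>M^i.
\end{equation}
Suppose that $M^i>0$. If $z$ violated \eqref{eq:opt}, then for $t<1$ close to $1$ the bundle $tz$ would be better than $x^i$ and cost less than $M^i$. This contradicts $x^i\in D^i(p)$.

Suppose that $M^i=0$. Then $|p|=1$ and $p\cdot\tilde x^i=0$, which is impossible in case (a). In case (b), $p\cdot Q>0$ implies that some $j$ has $M^j\ge p\cdot x^j>0$, so \eqref{eq:opt} holds for her. As $|x^j|<c^j$, she would gain from a little more of any good, so $p\gg0$. Hence $x^i=0$ is the only bundle that $i$ can afford, and \eqref{eq:opt} holds for $i$ too.

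If $p\ne0$, set $p^*=p/|p|$ and $m^i(p')=\max\{(1-|p|)/|p|,\ e^i(p')\}$. Then $m^i(p^*)=M^i/|p|$, and $x^i$ is optimal in the budget set by \eqref{eq:opt}. If $p=0$, then \eqref{eq:opt} says that $x^i$ maximizes $u^i$ on $C^i$, and we may take any $p^*\in\Delta$ and $m^i\equiv c^i$.

\subsection{Properties of the allocation}
Individual rationality follows from \eqref{eq:opt} and $M^i\ge e^i(p)$.

For Pareto optimality, we check that $u^i(z)\ge u^i(x^i)$ implies $p\cdot z\ge p\cdot x^i$. Otherwise $p\cdot z<\min\{M^i,s^i(p)\}$, so $z$ does not maximize $u^i$. By continuity there are $z'\ll z''$ in $C^i$, both better than $z$. For small $t>0$, the bundle $z+t(z''-z)$ costs less than $M^i$. Yet
\[
u^i(z+t(z''-z))>u^i(z+t(z'-z))\ge u^i(z)\ge u^i(x^i),
\]
contrary to \eqref{eq:opt}. By this fact and \eqref{eq:opt}, an allocation dominating $x$ would cost more than $p\cdot Q$ in total, which is impossible.

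Lastly, if $k$ envies $k'$, then $M^k<p\cdot x^{k'}\le M^{k'}$ by \eqref{eq:opt}. An envy chain from $i$ to $j$ thus has $M^j>M^i\ge1-|p|$. It follows that $e^j(p)=M^j>p\cdot x^i$, and so $u^j(x^i)<\tu^j$. \qed

\end{document}
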